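\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\title{Finitistic dimension and powers of a self-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\amp}{\operatorname{amp}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\findim}{\operatorname{fin{.}dim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pdim}{\operatorname{proj{.}dim}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\lto}{\longrightarrow}
\def\P{\mathcal P}
\def\T{\mathcal T}
\def\bbZ{\mathbb Z}
\def\Si{\Sigma}

\begin{document}

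\begin{abstract}
A theorem of Krause compares the small finitistic dimension of a ring
with the finitistic dimension of its category of perfect complexes. A
short and self-contained proof is given, based on the nilpotence of a
single self-extension. The same argument improves the bound in the
theorem.
\end{abstract}


\maketitle

\section{Introduction}

The small finitistic dimension of a ring goes back to Bass
\cite{Ba1960} and measures how long finite projective resolutions need
to be. For coherent rings its finiteness is preserved by derived
equivalences \cite{PX2009}. Krause explained this, for all rings, by
attaching a finitistic dimension to each triangulated category. He
proved that a ring has finite small finitistic dimension exactly when
its perfect complexes form a category of finite finitistic dimension,
and he gave bounds in both directions \cite[Theorem~3.1]{Kr2023}.

Krause's proof rests on three lemmas. The first lists rules for the
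width of graded morphism groups. The second describes a change of
generator; it includes the fact that generation times are
submultiplicative, which depends on the octahedral axiom. The third
expresses the projective dimension of a module as a generation time,
and is derived from the ghost lemma by decomposing Yoneda extensions
\cite[Lemma~2.4]{KK2006}. An induction on the width of the cohomology
of a complex completes the argument.

This note gives a proof that needs neither these lemmas nor that
induction. The idea is to replace a module by the direct sum $N$ of its
syzygies. This sum carries a self-extension $t$ of degree one whose
powers detect the projective dimension. Morphisms into $N$ then form
modules over $\bbZ[t]$, and the bound for the finitistic dimension of
the ring comes from multiplying annihilators along exact sequences.
Because $t$ has degree one, Krause's bound $p\cdot q$ improves at no
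cost to $p\cdot\min(p,q)$, which is optimal. The bound in the other
direction is read off from the two ends of a shortest complex. The whole
proof takes place in the homotopy category and assumes only textbook
homological algebra.

Several ingredients are borrowed. The generator $A\oplus\Si^dA$ is
Krause's, and so is the way a finitistic generator is applied to
modules. The maps between truncations of a resolution, from which $t$ is
assembled, are familiar ghost maps; see \cite[Theorem~2.1]{AGMSV2017}
and \cite[Appendix~A]{Kr2023}. Our Lemma~\ref{le:ann} is what remains of
the ghost lemma \cite{Ke1965,Ch1998,Ro2008} when only powers of one
morphism occur, and its analogue for central elements is standard; cf.\
\cite[\S3]{BIKO2010}. The contribution here is the reduction to one
object and one morphism.

An extension of Krause's equivalence to categories with a compact
tilting generator appears in \cite[Theorem~A]{Ya2026}, and a different
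notion of finitistic dimension is studied in \cite{BCMPZ2024}.

\section{Self-extensions in a triangulated category}

We fix a triangulated category $\T$, denote its suspension by $\Si$, and
write
\[\Hom^*(X,Y):=\bigoplus_{i\in\bbZ}\Hom(X,\Si^iY).\]
The following notation is that of \cite{Kr2023}. The subcategory
$\thick^0(X)$ is zero, and $\thick^1(X)$ is the closure of
$\{\Si^iX\mid i\in\bbZ\}$ under finite direct sums and direct
summands. For $n>1$ one obtains $\thick^n(X)$ by closing up in the same
way the cones of all morphisms $Y'\to Y''$ with $Y'\in\thick^1(X)$ and
$Y''\in\thick^{n-1}(X)$. These subcategories increase with $n$. An
object $Y$ belongs to $\hom^n(X)$ if $\Hom^*(X,Y)$ vanishes outside some
set of $n$ consecutive degrees. Finally,
\[\amp(X):=\sup\{|i|\mid\Hom(X,\Si^iX)\neq 0\}.\]

\begin{defn}[Krause]
One calls $X$ a \emph{finitistic generator} if every object of $\T$ lies
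in some $\hom^n(X)$, and $\hom^n(X)\subseteq\thick^n(X)$ for each
$n\ge 0$. The \emph{finitistic dimension} $\findim\T$ is the infimum of
$\amp(X)$ over all finitistic generators $X$, with
$\inf\varnothing=\infty$.
\end{defn}

A \emph{self-extension} of an object $N$ is a morphism
$t\colon N\to\Si N$. It turns $\Hom^*(Y,N)$ into a graded
$\bbZ[t]$-module, naturally in $Y$, via
\[t\cdot f:=\Si^it\circ f\qquad\text{for}\qquad f\colon Y\to\Si^iN.\]

\begin{lem}\label{le:ann}
If $t^a$ annihilates $\Hom^*(X,N)$, then $t^{ab}$ annihilates
$\Hom^*(Y,N)$ for every $Y\in\thick^b(X)$.
\end{lem}
\begin{proof}
The objects $Y$ such that a given power of $t$ annihilates $\Hom^*(Y,N)$
are closed under shifts, finite direct sums, and direct summands. This
settles $b\le 1$. For $b>1$ it lets us assume that $Y$ is the cone of a
morphism $Y'\to Y''$ with $Y'\in\thick^1(X)$ and
$Y''\in\thick^{b-1}(X)$. In the exact sequence of $\bbZ[t]$-modules
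\[\Hom^*(\Si Y',N)\lto\Hom^*(Y,N)\lto\Hom^*(Y'',N)\]
the outer terms are annihilated by $t^a$ and, inductively, by
$t^{a(b-1)}$. So $t^{ab}$ annihilates the middle term.
\end{proof}

\section{Perfect complexes over a ring}

Throughout, $A$ is a non-zero ring.\footnote{For the zero ring both
finitistic dimensions equal $-\infty$, with the conventions
$\pdim 0=\sup\varnothing=-\infty$, and there is nothing to prove.} We
write $\P(A)$ for the modules having a finite resolution by finitely
generated projectives. The supremum of their projective dimensions is
the \emph{small finitistic dimension} $\findim A$.

We take $\Perf(A)$ to be the homotopy category of bounded complexes of
finitely generated projective $A$-modules. Differentials are written
$\partial_i\colon P_i\to P_{i-1}$, so that $\Hom(A,\Si^iP)=H_{-i}(P)$.
A complex
\[P\colon\quad 0\lto P_n\xrightarrow{\ \partial_n\ }P_{n-1}\lto\cdots\lto
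P_1\xrightarrow{\ \partial_1\ }P_0\lto 0\tag{$\ast$}\label{eq:P}\]
lies in $\thick^{n+1}(A)$, since it is built from $P_0$ by $n$ cones
which attach one term at a time.

The following is \cite[Theorem~3.1]{Kr2023}, with a smaller bound in (3).

\begin{thm}\label{th:main}
The dimensions $\findim A$ and $\findim\Perf(A)$ are either both finite
or both infinite. In fact, the following statements hold.
\begin{enumerate}
\item $\findim\Perf(A)\le\findim A$.
\item For each $X\in\Perf(A)$ there exist $p,q\ge 0$ with
\[\hom^1(A)\subseteq\hom^p(X)\qquad\text{and}\qquad
\thick^1(X)\subseteq\thick^q(A).\]
\item If $X$ is a finitistic generator, then every such pair $p,q$
satisfies
\[\findim A<p\cdot\min(p,q)\le p\cdot q.\]
\end{enumerate}
\end{thm}

The proof of (3) is based on the following construction.

\begin{lem}\label{le:self}
Let $0\neq M\in\P(A)$. There are a complex $N\in\hom^1(A)$, a
self-extension $t$ of $N$, and an integer $n\ge\pdim M$ such that
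$t^n\cdot\id_N\neq 0$.
\end{lem}
\begin{proof}
Choose a resolution \eqref{eq:P} of $M$ with $n$ minimal. Then
$\partial_n$ has no left inverse. This is clear for $n=0$, and for $n>0$
we could otherwise replace $P_n\to P_{n-1}$ by its cokernel. Let
$P_{\ge k}$ be the quotient of $P$ formed by the terms of degree at
least $k$. Its homology is concentrated in degree $k$, so
\[N:=\bigoplus_{k=0}^n\Si^{-k}P_{\ge k}\]
lies in $\hom^1(A)$. The projections
\[\Si^{-k}P_{\ge k}\lto\Si^{-k}P_{\ge k+1}=\Si(\Si^{-k-1}P_{\ge k+1})
\qquad(0\le k<n)\]
define a morphism $t\colon N\to\Si N$, all other components being zero.
One component of $t^n\cdot\id_N$ is the projection $P\to P_{\ge n}$. It
is non-zero in $\Perf(A)$, because a null-homotopy would be a left
inverse of $\partial_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first assertion follows from (1)--(3).

(1) We may assume that $d=\findim A$ is finite. The complex
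$X=A\oplus\Si^dA$ has $\amp(X)=d$, and we claim that it is a finitistic
generator. For any $P\in\Perf(A)$ we have
\[\Hom(X,\Si^iP)=H_{-i}(P)\oplus H_{d-i}(P),\]
which vanishes for almost all $i$. It remains to show that a non-zero
$P\in\hom^r(X)$ lies in $\thick^r(X)$.

Up to shift and isomorphism, write $P$ in the form \eqref{eq:P} with $n$
minimal. Then $\partial_1$ is not surjective and $\partial_n$ has no
left inverse, since in either case we could shorten $P$ by removing a
contractible summand. In particular, $H_0(P)\neq 0$. Let $s$ be maximal
with $H_s(P)\neq 0$. Then $P_n\to\cdots\to P_s$ resolves a module in
$\P(A)$, which has projective dimension at most $d$. If $n-s>d$, its
$(n-s-1)$st syzygy $\Coker\partial_n$ would be projective, and the
monomorphism $\partial_n$ would split. Hence $n\le s+d$. On the other
hand, $\Hom(X,\Si^iP)$ is non-zero for $i=-s$ and for $i=d$, so $s+d<r$.
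It follows that
\[P\in\thick^{n+1}(A)\subseteq\thick^r(A)=\thick^r(X).\]

(2) If the terms of $X$ lie in $w$ consecutive degrees, then $p=q=w$
will do. Indeed, $X\in\thick^w(A)$ gives the second inclusion. Any
$Y\in\hom^1(A)$ is, up to shift, quasi-isomorphic to a module $M$. Then
$\Hom^*(X,Y)$ is the cohomology of the complex $\Hom_A(X,M)$, whose terms
lie in $w$ consecutive degrees.

(3) Given $0\neq M\in\P(A)$, take $N$, $t$, $n$ from
Lemma~\ref{le:self}. We have
\[N\in\hom^1(A)\subseteq\hom^p(X)\subseteq\thick^p(X).\]
For degree reasons, $t$ annihilates $\Hom^*(A,N)$ and $t^p$ annihilates
$\Hom^*(X,N)$. As $X\in\thick^q(A)$, Lemma~\ref{le:ann} shows that $t^q$
annihilates $\Hom^*(X,N)$ too. As $N\in\thick^p(X)$, the same lemma shows
that $t^{p\cdot\min(p,q)}$ annihilates $\Hom^*(N,N)$. But
$t^n\cdot\id_N\neq 0$, and therefore
\[\pdim M\le n<p\cdot\min(p,q).\qedhere\]
\end{proof}

\begin{rem}
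The estimate $\findim A<p^2$ suffices for the first assertion of the
theorem. It takes just one application of Lemma~\ref{le:ann} and does not
involve the number of steps needed to build $X$ from $A$.
\end{rem}

The next example is independent of the proof of (3). It shows that the
bound cannot be lowered for any $p,q\ge 1$. We may assume $q\le p$, since
an example for the pair $p,p$ also serves for all larger $q$.

\begin{exm}
Let $1\le q\le p$. Take for $A$ the path algebra over a field of the
linearly oriented quiver of type $A_{pq}$, modulo all paths of length
two. Its global dimension, and hence $\findim A$, equals $pq-1$.

Number the indecomposable projectives $Q_1,\ldots,Q_{pq}$ so that, up to
scalars, the only non-zero radical maps between them are
$Q_i\to Q_{i-1}$. These compose to zero. A bounded complex with radical
differentials therefore amounts to a finite family of representations of
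the linear quiver without relations, and these decompose into intervals.
So each perfect complex is isomorphic to a finite direct sum of shifts of
strings
\[Q_j\lto Q_{j-1}\lto\cdots\lto Q_i\qquad(1\le i\le j\le pq),\]
with $Q_i$ placed in degree zero.

Let $X$ be the direct sum of $A\oplus\Si^{p-1}A$ and all strings with at
most $q$ terms. Then $X\in\thick^q(A)$, and the terms of $X$ lie in $p$
consecutive degrees, so the inclusions in (2) hold. For $r<p$ the summand
$A\oplus\Si^{p-1}A$ forces $\hom^r(X)=0$. Moreover,
$\thick^p(X)=\Perf(A)$, since any string can be cut into at most $p$
strings with at most $q$ terms. Thus $X$ is a finitistic generator, and
$\findim A=p\cdot\min(p,q)-1$.
\end{exm}

\begin{thebibliography}{99}

\bibitem{AGMSV2017} H. Altmann, E. Grifo, J. Monta\~no, W. T. Sanders,
and T. Vu, \emph{Lower bounds on projective levels of complexes},
J. Algebra \textbf{491} (2017), 343--356.

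\bibitem{Ba1960} H. Bass, \emph{Finitistic dimension and a homological
generalization of semi-primary rings}, Trans. Amer. Math. Soc.
\textbf{95} (1960), 466--488.

\bibitem{BIKO2010} P. A. Bergh, S. B. Iyengar, H. Krause, and
S. Oppermann, \emph{Dimensions of triangulated categories via Koszul
objects}, Math. Z. \textbf{265} (2010), 849--864.

\bibitem{BCMPZ2024} R. Biswas, H. Chen, K. Manali Rahul, C. J. Parker,
and J. Zheng, \emph{Bounded $t$-structures, finitistic dimensions, and
singularity categories of triangulated categories}, arXiv:2401.00130.

\bibitem{Ch1998} J. D. Christensen, \emph{Ideals in triangulated
categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136}
(1998), 284--339.

\bibitem{Ke1965} G. M. Kelly, \emph{Chain maps inducing zero homology
maps}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 847--854.

\bibitem{Kr2023} H. Krause, \emph{The finitistic dimension of a
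triangulated category}, arXiv:2307.12671.

\bibitem{KK2006} H. Krause and D. Kussin, \emph{Rouquier's theorem on
representation dimension}, Contemp. Math. \textbf{406} (2006), 95--103.

\bibitem{PX2009} S. Pan and C. Xi, \emph{Finiteness of finitistic
dimension is invariant under derived equivalences}, J. Algebra
\textbf{322} (2009), 21--24.

\bibitem{Ro2008} R. Rouquier, \emph{Dimensions of triangulated
categories}, J. K-Theory \textbf{1} (2008), 193--256.

\bibitem{Ya2026} X. Yang, \emph{Finitistic dimensions in triangulated
categories with a compact silting generator}, arXiv:2608.26541.

\end{thebibliography}

\end{document}
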